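# Subgraph densities in a surface: the dependence on the genus and the leading constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huynh, Joret and Wood proved that the maximum number of copies of a graph $H$ in an $n$-vertex graph on a fixed surface is $\Theta(n^{f(H)})$, where $f(H)$ is the flap-number. We strengthen this in two ways, for every $H$. First, we determine the maximum as a function of both $n$ and the genus, up to a factor depending only on $H$. Second, on a fixed surface we prove an asymptotic formula $cn^{f(H)}+O(n^{f(H)-\delta})$, with a variational formula for $c$. We also prove that a leading constant exists in every hereditary class with strongly sublinear separators.

## 1. Introduction

Graphs are finite and simple. Throughout, $H$ is a graph with $h\ge1$ vertices. Let $C(H,G)$ be the number of subgraphs of $G$ isomorphic to $H$. Let $C(H,\Sigma,n)$ be its maximum over the $n$-vertex graphs $G$ that embed in the surface $\Sigma$.

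For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. A vertex set is *connected* if it is nonempty and induces a connected graph.

A *flap* of $G$ is a connected set $F$ such that $|N(F)|\le2$ and the graph obtained from $G[N[F]]$ by making $N(F)$ a clique is planar. A *flap family* is a possibly empty set $\mathcal F$ of pairwise disjoint, pairwise non-adjacent flaps. Write $N[\mathcal F]=N[\bigcup\mathcal F]$. The *flap-number* $f(H)$ is the largest size of a flap family of $H$. This is the invariant of [10], with the planar side of each separation replaced by a component of its interior.

The *fractional independence number* $\alpha^*(J)$ is the maximum of $\sum_v w_v$ over all $w\in[0,1]^{V(J)}$ with $w_u+w_v\le1$ on every edge $uv$. It is $0$ if $J$ has no vertices.

### Previous results

Huynh, Joret and Wood [10] proved that $C(H,\Sigma,n)=\Theta_{H,\Sigma}(n^{f(H)})$ whenever $H$ embeds in $\Sigma$. They determined the dependence on the genus only for complete graphs $H$. C.-H. Liu [13] extended the $\Theta(n^k)$ theorem to all hereditary classes of bounded expansion, with constants depending on the class. Neither theorem shows that the normalised maximum converges.

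Leading constants are known for special $H$. In the plane, Cox and Martin [3] and Heath, Martin and Wells [9] reduced several cases to weighted optimisation problems. These were solved for even cycles by Lv et al. [16], and for paths of even length and odd cycles by Z. Liu and Wu [14, 15]. For arbitrary host graphs with a given number of edges, Kuang, Sun, Wang and Zeng [12] recently proved that a leading constant always exists. I know of no corresponding result for general $H$ on any surface, including the sphere.

### New results

**Theorem 1.** Suppose $H$ embeds in a surface $\Sigma$ of Euler genus $g$, and $n\ge\max\{h,g\}$. Then
$$C(H,\Sigma,n)=\Theta_H\Big(\max_{\mathcal F}\ n^{|\mathcal F|}\,(g+1)^{\alpha^*(H-N[\mathcal F])}\Big),$$
where $\mathcal F$ ranges over the flap families of $H$. The implied constants depend only on $H$.

Fixing $g$ recovers the main theorem of [10], which our proof does not use. Two examples:

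- If $H$ is 3-connected, the answer is $\Theta_H(n+g^{\alpha^*(H)})$ when $H$ is planar and $\Theta_H(g^{\alpha^*(H)})$ otherwise.
- If $H$ is $K_{1,3}$ with every edge subdivided once, the answer is $\Theta((g+1)n^3)$.

The remaining range $g>n$ involves no topology. There, every graph with fewer than $g/2$ edges embeds, and every embedded graph has at most $6g$ edges. So the order of magnitude follows from the known result for graphs of given order and size [11].

For a flap family $\mathcal F$ of a graph $G$, let $C_k(G,\mathcal F)$ be the number of copies of $H$ in $G$ that meet at least $k$ members of $\mathcal F$.

**Theorem 2.** Suppose $H$ embeds in a surface $\Sigma$ of Euler genus $g$, and $k=f(H)\ge1$. There is $\delta=\delta(H,\Sigma)>0$ such that
$$C(H,\Sigma,n)=c(H,\Sigma)\,n^k+O_{H,\Sigma}(n^{k-\delta}),\qquad\text{where}\quad c(H,\Sigma)=\sup_{G,\mathcal F}\frac{C_k(G,\mathcal F)}{|\bigcup\mathcal F|^k}.$$
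The supremum is over graphs $G$ that embed in $\Sigma$ and nonempty flap families $\mathcal F$ of $G$. Moreover,
$$c(H,\Sigma)=\Theta_H\big((g+1)^{\gamma(H)}\big),$$
where $\gamma(H)$ is the maximum of $\alpha^*(H-N[\mathcal F])$ over the flap families of $H$ of size $f(H)$.

Thus replicating the flaps of a fixed graph comes arbitrarily close to the optimal constant. If $f(H)=0$, then $C(H,\Sigma,n)$ is bounded and nondecreasing, so it is eventually constant. We do not evaluate $c(H,\Sigma)$ in closed form, and our $\delta$ is small.

The existence of the constant is more general. Let $0<\sigma<1$. A class has *$\sigma$-separators* if there is $a>0$ such that the vertex set of every $m$-vertex member can be written as $A_1\cup A_2$, where $|A_1\cap A_2|\le am^{1-\sigma}$ and the sets $A_1\setminus A_2$ and $A_2\setminus A_1$ are non-adjacent and have size at most $2m/3$.

**Theorem 3.** Let $\mathcal G$ be a hereditary class with $\sigma$-separators that contains arbitrarily large graphs. Let $\operatorname{ex}(n)$ be the maximum number of copies of $H$ in an $n$-vertex member of $\mathcal G$. Then either $\operatorname{ex}(n)$ is eventually constant, or there are an integer $k\ge1$ and a real $c>0$ such that
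$$cn^k-O\big(n^{k-\sigma/(1+\sigma)}\big)\le \operatorname{ex}(n)\le(c+o(1))n^k.$$
The same holds for induced copies.

Every proper minor-closed class has $\frac12$-separators [2]. So Theorem 3 sharpens Liu's theorem for these classes and all their hereditary subclasses, such as planar graphs with forbidden subgraphs.

Theorem 3 does not extend to all classes of bounded expansion. Take cubic graphs $G_i$ on $n_i$ vertices, where $G_{i+1}$ has girth greater than $2n_i$, and let $\mathcal G$ consist of their induced subgraphs. For $H=K_2$ we have $\operatorname{ex}(n_i)=3n_i/2$ but $\operatorname{ex}(2n_i)<2n_i$.

## 2. Tools for surfaces

We use four standard facts.

**(E)** An $m$-vertex graph of Euler genus at most $g$ has at most $3(m+g)$ edges, and at most $2(m+g)$ if it is bipartite.

**(A)** If two edge-disjoint graphs share at most two vertices, the Euler genus of their union is at least the sum of their Euler genera ([17]; see [10, Theorem 3.3]).

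**(P)** If $G$ embeds in $\Sigma$, then so does any graph obtained by pasting a planar graph onto $G$ along a clique with at most two vertices.

**(K)** A graph with at most $m$ vertices and at most $m$ edges contains $O_J(m^{\alpha^*(J)})$ copies of $J$ [1, 7]. Each isolated vertex of $J$ contributes a factor of at most $m$.

**Lemma 4.** Let $G$ have Euler genus at most $g$, and let $A\subseteq V(G)$. Let $\mathcal P$ be a family of disjoint connected subsets of $V(G)\setminus A$ such that no $P\in\mathcal P$ is a flap of $G[P\cup A]$. Then $|\mathcal P|\le5|A|+7g$.

*Proof.* Passing to a subgraph, assume that the members of $\mathcal P$ are the components of $G-A$. Suppose $p$ members have at least three neighbours. Contracting them and applying (E) gives $3p\le2(p+|A|+g)$, so $p\le2(|A|+g)$.

The distinct two-element neighbourhoods are the edges of a minor of $G$ with vertex set $A$. So there are at most $3(|A|+g)$ of them. Pair up members that have the same two-element neighbourhood, leaving at most $3(|A|+g)$ such members unpaired.

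Let $G_P$ be the graph on $N[P]$ formed by the edges with an end in $P$. If $|N(P)|\le1$, then $G_P$ is non-planar. If $P$ and $P'$ are paired, then $G_P\cup G_{P'}$ is non-planar, since $G_{P'}$ contains a path joining the two vertices of $N(P)$. These non-planar graphs are edge-disjoint, and each meets the union of the others in at most two vertices. By (A) there are at most $g$ of them, so they account for at most $2g$ members. Adding the three bounds proves the lemma. ∎

The next lemma removes the dependence on the genus at the cost of $g$ exceptional vertices. Its proof adapts standard arguments on admissibility and weak colouring numbers [4, 8].

**Lemma 5.** There is $K=K(h)\ge10h$ such that every graph $G$ of Euler genus at most $g$ has a linear order of $V(G)$ and an initial segment $S$, with $|S|\le g$, satisfying the following. For each $v\notin S$, at most $K$ vertices $u$ are joined to $v$ by a path of length at most $h$ on which $u$ is least and no vertex other than $u$ lies in $S$.

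*Proof.* For $v\in U\subseteq V(G)$, a *$(v,U)$-fan* is a set of paths of length at most $h$ from $v$ to $U\setminus\{v\}$, with interiors outside $U$, that pairwise meet only in $v$. Put $D=507h$. We claim that if $|U|>g$, then some $v\in U$ has no $(v,U)$-fan with more than $D$ paths.

Suppose not. Take a maximal family of internally disjoint paths of length at most $2h$ that join distinct pairs of vertices of $U$ and have interiors outside $U$. These pairs form a graph on $U$ that is a minor of $G$. It has at most $6|U|$ edges by (E), so it has an independent set $I$ with $|I|\ge|U|/13$. Let $Q$ consist of $U$ and the interiors of the paths. Then $|Q|\le12h|U|$.

For each $v\in I$, take a $(v,U)$-fan with more than $D$ paths, and stop each path at its first vertex in $Q\setminus\{v\}$. By maximality, no path of length at most $2h$ with interior outside $Q$ joins two vertices of $I$. Hence no shortened path ends in $I$, and the shortened paths are internally disjoint. They give a minor of $G$ on $Q$ with more than $D|I|\ge39h|U|\ge3(|Q|+g)$ edges. This contradicts (E) and proves the claim.

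Start with $U=V(G)$. While $|U|>g$, choose $v$ as in the claim, declare it the largest vertex of $U$, and remove it. Let $S$ be the final set, ordered arbitrarily.

For $v\notin S$, let $R(v)$ be the set of vertices $u<v$ joined to $v$ by a path of length at most $h$ whose interior vertices exceed $v$. If $R(v)\ne\emptyset$, breadth-first search gives a tree of depth at most $h$, rooted at $v$, whose leaves are the vertices of $R(v)$ and whose other vertices are at least $v$. Suppose a non-leaf $w$ has $j$ children. Descending through each child until the first vertex smaller than $w$ gives a $(w,\{x:x\le w\})$-fan with $j$ paths. Thus $j\le D$, and $|R(v)|\le D^h$.

Finally, cut a path as in the statement at its successive minima. This shows that $u$ is reached from $v$ in at most $h$ steps, each from some $w\notin S$ to a vertex of $R(w)$. So $K=(D^h+1)^h$ works. ∎

## 3. Proof of Theorem 1

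In this section, implied constants depend only on $H$.

### Lower bound

We combine the constructions of [10] and [7]. Fix a flap family $\mathcal F$ of $H$. Form $H'$ by deleting each $F\in\mathcal F$ and making $N(F)$ a clique. Then $H'$ is a minor of $H$, so it embeds in $\Sigma$.

Take optimal weights $w$ for $\alpha^*(H-N[\mathcal F])$ and extend them by zero to $H'$. Then $w_u+w_v\le1$ on every edge of $H'$. Put
$$s=\max\{1,\lfloor g/(2h^2)\rfloor\},\qquad t=\lfloor n/h\rfloor\ge s.$$
Replace each vertex $v$ of $H'$ by $\lfloor s^{w_v}\rfloor$ independent vertices, and each edge by a complete bipartite graph.

If $s=1$, the result is $H'$. Otherwise it has at most $h^2s/2\le g/4$ edges, and it embeds in $\Sigma$ using one handle per edge. The vertices of the sets $N(F)$ have not been multiplied. So by (P) we can attach $t$ copies of each $F\in\mathcal F$ and still embed in $\Sigma$.

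The resulting graph has at most $ht\le n$ vertices. Its number of copies of $H$ is at least
$$t^{|\mathcal F|}\prod_v\lfloor s^{w_v}\rfloor=\Omega\big(n^{|\mathcal F|}(g+1)^{\alpha^*(H-N[\mathcal F])}\big).$$
Adding isolated vertices completes the construction.

### Upper bound

Let $G$ be an $n$-vertex graph that embeds in $\Sigma$ and contains $H$. Apply Lemma 5. Let $\Phi$ be the set of injective homomorphisms $H\to G$. We shrink $\Phi$ a bounded number of times, each time keeping a fraction bounded below in terms of $h$.

**Cleaning.** Partition $V(G)$ at random into sets $V_u$, $u\in V(H)$. For some partition, a fraction at least $h^{-h}$ of the maps satisfy $\phi(u)\in V_u$ for all $u$. Keep only these.

By pigeonhole, we may also assume that all $\phi\in\Phi$ induce the same order on $V(H)$ and have the same set $Z=\phi^{-1}(S)$. This set is an initial segment of $V(H)$. Put $Y=V(H)\setminus Z$.

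Write $u\to w$ if $\phi(u)=\psi(u)$ implies $\phi(w)=\psi(w)$ for all $\phi,\psi\in\Phi$. This relation is reflexive and transitive, and shrinking $\Phi$ never destroys an instance of it. Call $\phi$ *$(u,w)$-poor* if $u\not\to w$ and
$$|\{\psi(w):\psi\in\Phi,\ \psi(u)=\phi(u)\}|\le K.$$

Suppose that at least $|\Phi|/(2h^2)$ maps are $(u,w)$-poor for some pair $(u,w)$. Keep only these. Then, for each value of $\phi(u)$, keep only the maps with one most popular value of $\phi(w)$. This retains a fraction at least $1/(2h^2K)$ and creates the relation $u\to w$. So it can happen at most $h^2$ times.

When the process stops, the set $\Phi^*$ of maps that are not poor for any pair satisfies $|\Phi^*|\ge|\Phi|/2>0$. It suffices to bound $|\Phi^*|$. We have:

> **(1)** If $u\in Y$, and $H$ has a path from $u$ to $w$ on which $w$ is least and all other vertices lie in $Y$, then $u\to w$.

Indeed, if $u\not\to w$, then Lemma 5 would make every map $(u,w)$-poor. In particular, $u\to w$ for every edge $uw$ with $u\in Y$ and $w<u$.

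**Sources.** Partition $Y$ into classes, placing $u$ and $w$ together when $u\to w\to u$. Let $M_1,\dots,M_p$ be the classes that receive no arrow from another class of $Y$. For each $i$, choose the vertex set $F_i$ of a component of $H[M_i]$, and a vertex $u_i\in F_i$.

By (1), the sets $F_i$ are pairwise non-adjacent. Every vertex of $Y$ receives an arrow from some $u_i$, and by (1) so does every vertex of $N(Y)$. Thus $\phi(u_1),\dots,\phi(u_p)$ determine $\phi$ on $N[Y]$.

**Claim.** If $F_i$ is not a flap of $H$, then $\phi(u_i)$ takes at most $14g$ values as $\phi$ ranges over $\Phi^*$.

*Proof.* Write $F=F_i$ and $u=u_i$. Every $w\in N(F)$ is smaller than all vertices of $F$. This is clear if $w\in Z$. If $w\in Y$ and the least vertex $x$ of $F\cup\{w\}$ were in $F$, then (1) would give $w\to x$. This would force $w\in M_i$, although $F$ is a component of $H[M_i]$. It now follows from (1) that $u\to w$ for every $w\in N(F)$.

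For $\Psi\subseteq\Phi$, put
$$\mathcal P=\{\psi(F):\psi\in\Psi\},\qquad A=\bigcup_{\psi\in\Psi}\psi(N(F)).$$
The sets $V_x$ are disjoint and the vertices of $F$ determine one another. Hence the members of $\mathcal P$ are disjoint from each other and from $A$, and $|\mathcal P|$ is the number of values of $\psi(u)$ on $\Psi$. If $\psi(F)$ were a flap of $G[\psi(F)\cup A]$, then $F$ would be a flap of $H$. So Lemma 4 gives $|\mathcal P|\le5|A|+7g$.

If $N(F)\subseteq Z$, take $\Psi=\Phi$. Then $A\subseteq S$, so $|\mathcal P|\le12g$.

Otherwise the largest vertex $w$ of $N(F)$ lies in $Y$. Applying (1) to paths through $F$ gives $w\to w'$ for all $w'\in N(F)$. Also $w\not\to u$, because $w\notin M_i$. Put
$$V^*=\{\phi(w):\phi\in\Phi^*\},\qquad \Psi=\{\psi\in\Phi:\psi(w)\in V^*\}\supseteq\Phi^*.$$
No map in $\Phi^*$ is $(w,u)$-poor, so each vertex of $V^*$ occurs with more than $K$ values of $\psi(u)$. Since $u\to w$, we get $|\mathcal P|\ge K|V^*|$. Since $w$ determines $N(F)$, we get $|A|\le h|V^*|\le|\mathcal P|/10$. Therefore $|\mathcal P|\le|\mathcal P|/2+7g$, as required. ∎

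**Counting.** Let $\mathcal F$ consist of those $F_i$ that are flaps. It is a flap family. Put $Z'=V(H)\setminus N[Y]$.

Every $\phi$ maps $Z'$ into $G[S]$, which has at most $g$ vertices and $6g$ edges. By (K) and the Claim,
$$|\Phi^*|=O\big(n^{|\mathcal F|}(g+1)^{\,p-|\mathcal F|+\alpha^*(H[Z'])}\big).$$

The set $Z'$ and the $p-|\mathcal F|$ vertices $u_i$ with $F_i\notin\mathcal F$ all lie outside $N[\mathcal F]$. These $u_i$ are adjacent neither to each other nor to $Z'$. Give them weight $1$, give $Z'$ optimal weights, and give all other vertices weight $0$. This shows that
$$p-|\mathcal F|+\alpha^*(H[Z'])\le\alpha^*(H-N[\mathcal F]),$$
and proves Theorem 1. ∎

## 4. Proof of Theorem 3

Fix $\mathcal G$ and $H$ as in Theorem 3. Constants may now depend on both. Throughout this section, "copy" may be read as "induced copy".

The subgraphs of members of $\mathcal G$ also have $\sigma$-separators, so $\mathcal G$ has bounded expansion by Dvořák and Norin [5]. By Nešetřil and Ossona de Mendez [18], every $G\in\mathcal G$ then has a colouring with $O(1)$ colours in which any $h$ colour classes induce a graph of tree-depth at most $h$. We use this in the following form.

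**(T)** Every $G\in\mathcal G$ has $O(1)$ induced subgraphs $G'$ such that every set of $h$ vertices lies in one of them. Each $G'$ has no path on $2^h$ vertices, and has a rooted forest $T$ on $V(G')$, with at most $h$ levels, such that:

- every edge of $G'$ joins a vertex to one of its ancestors;
- the set $T_x$ of descendants of each vertex $x$ is connected in $G'$.

Here a vertex counts as its own ancestor and descendant.

The next lemma covers every copy by $k$ sets of bounded size. The idea of duplicating branches of such forests appears in [19].

**Lemma 6.** Let $k\ge0$ be an integer with $\liminf \operatorname{ex}(n)/n^{k+1}=0$. There is an integer $L$ such that every $G\in\mathcal G$ has a vertex set $B$ and vertex sets $W(x)\ni x$, for $x\in V(G)$, all of size at most $L$, with the following properties.

(a) If $v\in W(x)$, there is an $x$–$v$ path with at most $L$ vertices such that $v\in W(y)$ for every vertex $y$ of the path.

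(b) Every copy of $H$ has vertices $x_1,\dots,x_j$, with $j\le k$, such that the copy is a subgraph of $G[B]\cup\bigcup_iG[B\cup W(x_i)]$.

*Proof.* Choose $n_0\ge h$ such that $\operatorname{ex}(n_0)<s^{k+1}$, where $s=\lfloor n_0/h\rfloor$. Put $t=n_0+h$.

Consider one forest $T$ from (T), and regard its roots as siblings. Define the *type* of a vertex recursively, from the leaves upwards. It records the depth of the vertex, the depths of the ancestors adjacent to it in $G$, and the number of its children of each type, capped at $t$. There are $O(1)$ types.

A vertex is *frequent* if at least $t$ of its siblings, counting itself, have its type. Each set of siblings contains $O(1)$ vertices that are not frequent.

If $v$ has no frequent ancestor, put $v$ in $B$. Otherwise let $\pi(v)$ be its deepest frequent ancestor, and put $v$ in $W(x)$ for every $x\in T_{\pi(v)}$. The set $B$ and the fibres of $\pi$ have size $O(1)$. Since $x$ has at most $h$ ancestors, $|W(x)|=O(1)$.

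Take the unions of these sets over all the forests, and add $x$ to $W(x)$. Property (a) holds for large enough $L$, because $T_{\pi(v)}$ is connected, contains $v$, and has no path on $2^h$ vertices.

For (b), let $U$ be the vertex set of a copy, and take a forest $T$ containing $U$. Let $z_1,\dots,z_j$ be the members of $\pi(U)$ with no proper descendant in $\pi(U)$. Choose $x_i\in U$ with $\pi(x_i)=z_i$.

Let $u\in U$ and let $v$ be an ancestor of $u$. If $\pi(u)$ is undefined, then $u,v\in B$. Otherwise $\pi(u)$ is an ancestor of some $z_i$, and $u,v\in B\cup W(x_i)$. So every vertex and edge of the copy is covered as required.

It remains to show that $j\le k$. Suppose $j>k$. At most $h$ siblings of $z_i$ have a descendant in $U$, and $t\ge js+h$. So for each $i$ we can choose $s$ siblings of $z_i$ that have its type and have no descendant in $U$, with all $js$ chosen vertices distinct. Every proper ancestor of a chosen vertex has a descendant in $U$. Hence the subtrees rooted at the chosen vertices are pairwise disjoint and non-adjacent.

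Let $z'$ be a sibling chosen for $z_i$. Since $t\ge h$, the union of the tree paths from $z_i$ to $U\cap T_{z_i}$ maps injectively into $T_{z'}$, preserving types and the parent relation. The image of $U\cap T_{z_i}$ induces the same graph, and has the same adjacencies to the proper ancestors of $z_i$.

Replace each set $U\cap T_{z_i}$ independently by one of its $s$ images. This gives $s^j\ge s^{k+1}$ distinct vertex sets, each inducing a graph isomorphic to $G[U]$. Together they use at most $hs\le n_0$ vertices. Since $G$ has at least $t>n_0$ vertices, some $n_0$-vertex induced subgraph contains them all. This contradicts the choice of $n_0$. ∎

Write $W(X)=\bigcup_{x\in X}W(x)$. A path leaving $X$ meets $N(X)$, so (a) gives
$$W(X)\subseteq X\cup W(N(X)).\tag{2}$$

When $k\ge1$, extend the list in (b) by arbitrary vertices of the copy to a tuple $(x_1,\dots,x_k)$. Fix one such tuple for each copy and call it the *label* of the copy. Each tuple labels $O(1)$ copies.

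We also need a standard division lemma, essentially due to Frederickson [6].

**Lemma 7.** For every $r\ge1$, the vertex set of each $n$-vertex $G\in\mathcal G$ has a partition $Y,X_1,X_2,\dots$ such that
$$N(X_i)\subseteq Y,\qquad |N[X_i]|\le r,\qquad |Y|+\sum_i|N(X_i)|=O(nr^{-\sigma}).$$

*Proof.* We may assume that $r$ is large, since otherwise $Y=V(G)$ works, and that $n>r$. Starting with $V(G)$, repeatedly replace a set of size $m>r$ by the two sets $A_1,A_2$ given by the separator property. Their sizes $m_1,m_2$ lie in $[m/3,3m/4]$, and $m\le m_1+m_2\le m+am^{1-\sigma}$.

Put $b=2a/((4/3)^\sigma-1)$ and $\eta=b(3/r)^\sigma\le1$. We claim that a set of size $m\ge r/3$ produces final sets of total size at most $(1+\eta)m-bm^{1-\sigma}$. For $m\le r$ this holds because $\eta m\ge bm^{1-\sigma}$. For $m>r$ we have $m_1^{1-\sigma}+m_2^{1-\sigma}\ge(4/3)^\sigma m^{1-\sigma}$, so induction bounds the total by
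$$(1+\eta)m+\big(2a-b(4/3)^\sigma\big)m^{1-\sigma}=(1+\eta)m-bm^{1-\sigma}.$$

Thus the final sets $R_i$ have total size at most $(1+\eta)n$, and they cover every vertex and edge. Let $Y$ be the set of vertices lying in at least two of them, and put $X_i=R_i\setminus Y$. Then $N(X_i)\subseteq R_i\cap Y$ and $|Y|\le\sum_i|R_i\cap Y|\le2\eta n$. ∎

*Proof of Theorem 3.* Let $k\ge0$ be the least integer with $\liminf\operatorname{ex}(n)/n^{k+1}=0$. Lemma 6 gives $\operatorname{ex}(n)=O(n^k)$.

If $k=0$, all the copies in any member of $\mathcal G$ lie in a set of $O(1)$ vertices. By heredity, $\operatorname{ex}(n)$ is eventually nonincreasing, and hence eventually constant.

Let $k\ge1$ and put $c=\limsup\operatorname{ex}(n)/n^k$. This is finite, and it is positive by the minimality of $k$. Only the lower bound remains to be proved. We obtain it by sampling from a much larger extremal graph.

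Fix a large $n$ and put $r=n^{1/(1+\sigma)}$, so that $r^{-\sigma}=r/n$. Let $G\in\mathcal G$ have $m>n$ vertices and $\operatorname{ex}(m)$ copies. Apply Lemmas 6 and 7. Call the sets $X_i$ and the singletons of $Y$ *parts*. Each part $X$ has $|X|\le r$ and $|W(X)|\le Lr$. By (2),
$$\sum_X|W(X)|\le(1+\eta)m$$
for some $\eta=O(r/n)$ independent of $m$.

List the parts in nonincreasing order of $|W(X)|$. Cut the list into consecutive blocks of
$$\ell=\left\lceil\frac{(1+\eta)m}{n-Lr-L}\right\rceil$$
parts, padding the last block with empty parts. Choose one part from each block, uniformly and independently. Let $U$ be the union of $B$ and the sets $W(X)$ of the chosen parts.

In each block after the first, the chosen value of $|W(X)|$ is at most the average over the preceding block. Hence, for every outcome,
$$|U|\le L+Lr+(1+\eta)m/\ell\le n.$$

A copy whose label has its entries in $k$ different blocks lies in $G[U]$ with probability at least $\ell^{-k}$. Each block has at most $\ell r$ vertices, so there are $O(\ell rm^{k-1})$ other copies. Extending $U$ to exactly $n$ vertices and taking expectations gives
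$$\operatorname{ex}(n)\ge\ell^{-k}\big(\operatorname{ex}(m)-O(\ell rm^{k-1})\big).$$

Let $m\to\infty$ along a sequence with $\operatorname{ex}(m)/m^k\to c$. Then $m/\ell$ tends to $(n-Lr-L)/(1+\eta)=n-O(r)$. Therefore $\operatorname{ex}(n)\ge cn^k-O(rn^{k-1})$, as required. ∎

## 5. Proof of Theorem 2

Fix $H$ and $\Sigma$, with $k=f(H)\ge1$. Constants may depend on both. The graphs that embed in $\Sigma$ form a proper minor-closed class. By Theorems 1 and 3, the limit $c=\lim C(H,\Sigma,n)/n^k$ exists, and
$$C(H,\Sigma,n)\ge cn^k-O(n^{k-1/3}).$$
Dividing Theorem 1 by $n^k$ and letting $n\to\infty$ gives $c=\Theta_H((g+1)^{\gamma(H)})$.

Let $\mathcal F$ be a nonempty flap family of a graph $G$ that embeds in $\Sigma$. Deleting the flaps and making their neighbourhoods cliques gives a minor of $G$. So by (P), replacing each flap by $t$ copies gives a graph that embeds in $\Sigma$. It has $t|\bigcup\mathcal F|+O_G(1)$ vertices and at least $t^kC_k(G,\mathcal F)$ copies of $H$. Letting $t\to\infty$ yields
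$$C_k(G,\mathcal F)\le c\,\big|\textstyle\bigcup\mathcal F\big|^k.\tag{3}$$

Together with (3), the next proposition gives the upper bound in Theorem 2. Applied to extremal graphs with $n\to\infty$, it also shows that $c$ equals the stated supremum.

**Proposition 8.** There is $\delta>0$ with the following property. For every $n$-vertex graph $G$ that embeds in $\Sigma$, there are a graph $G^*$ that embeds in $\Sigma$ and a flap family $\mathcal F^*$ of $G^*$ such that
$$\big|\textstyle\bigcup\mathcal F^*\big|\le n+O(n^{1-\delta}),\qquad C_k(G^*,\mathcal F^*)\ge C(H,G)-O(n^{k-\delta}).$$

*Proof.* Apply Lemma 6 to $G$. Set
$$\tau=2L^2+L+1,\qquad\theta=n^{1/(\tau+2)},\qquad r=\theta^{1/3},\qquad\varepsilon=r^{-1/2}.$$
Thus $\varepsilon=n^{-\delta}$ with $\delta=1/(6\tau+12)$.

We cover most of $G$ by small regions. In almost every region we find a gap between vertices shared by many regions and vertices shared by far fewer. We then give the region private copies of the latter vertices, and these form the flaps.

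**Step 1: cells and weights.** Apply Lemma 7 with $\sigma=1/2$. Within each $X_i$, merge the components of $G[X_i]$ that have the same neighbourhood in $G$. Call the resulting sets *cells*. They partition $V(G)\setminus Y$. Each cell $X$ has $|N[X]|\le r$ and contains a connected set whose neighbourhood is $N(X)$.

Suppose $b=|N(X_i)|\ge1$, and contract one such connected set in each cell of $X_i$. As in Lemma 4, at most $b$ of these cells have one neighbour, at most $3(b+g)$ have two, and at most $2(b+g)$ have more. By (E), their neighbourhoods have total size $O(b)$. Hence
$$|Y|+\sum_X|N(X)|=O(\varepsilon n),$$
where the sum is over all cells. By (2),
$$\sum_X|W(X)|\le n+O(\varepsilon n).\tag{4}$$

Put $R_X=B\cup W(X)$. Let $\widehat R_X$ consist of $R_X$ together with one path as in Lemma 6(a) from $y$ to $v$, for each $y\in N(X)$ and $v\in W(y)$. Then $|\widehat R_X|=O(|N[X]|)=O(r)$.

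Let the *weight* $d(v)$ be the number of cells $X$ with $v\in\widehat R_X$. The total weight is $O(n)$. For $1\le j\le\tau+1$, put
$$A_j=B\cup\{v:d(v)>\theta^j\}.$$
Then $A_1\supseteq A_2\supseteq\cdots$ and $|A_j|+g=O(n/\theta^j)$.

**Step 2: discarding a few cells.** For $1\le j\le\tau$, a *$j$-piece* is a connected subset of $\widehat R_X\setminus A_j$ for some cell $X$. Its total weight is $O(r\theta^j)$. A *$j$-link* is a path whose two ends lie in $A_{j+1}$ and whose interior is a $j$-piece. Make the following choices.

- For each $j$, take a maximal family of disjoint $j$-pieces $P$ that are not flaps of $G[P\cup A_{j+1}]$. By Lemma 4, it has $O(n/\theta^{j+1})$ members.
- Take one maximal family $\mathcal L$ of links, for all $j$ together, with pairwise disjoint interiors and distinct pairs of ends. For fixed $j$, the $j$-links in $\mathcal L$ give the edges of a minor of $G$ on $A_{j+1}$. By (E), there are $O(n/\theta^{j+1})$ of them.

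Let $Z$ be the union of all the chosen pieces and the interiors of all links in $\mathcal L$. Its total weight is $O(rn/\theta)$.

Call a cell $X$ *good* if $X\cap A_1=\emptyset$ and $\widehat R_X\cap Z=\emptyset$. Only $O(rn/\theta)$ cells are not good. So the number of vertices outside good cells is at most $|Y|+O(r^2n/\theta)=O(\varepsilon n)$.

By maximality of the chosen families, we have:

> **(5)** Let $X$ be good, let $j\le\tau$, and let $P\subseteq\widehat R_X\setminus A_j$ be connected. Then $P$ is a flap of $G[P\cup A_{j+1}]$. If $P$ has two neighbours in $A_{j+1}$, they are the ends of a link in $\mathcal L$.

**Step 3: a gap in the weights.** We claim that for each good cell $X$ there is $j\le\tau$ with $R_X\cap A_j=R_X\cap A_{j+1}$.

Choose a connected set $Q_1\subseteq X$ with $N(Q_1)=N(X)$. For $1\le i\le L$, define
$$S_i=N(Q_i)\cap A_{i+1},\qquad Q_{i+1}=Q_i\cup\big((N(Q_i)\cap\widehat R_X)\setminus A_{i+1}\big).$$
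Each $Q_i$ is a connected subset of $\widehat R_X\setminus A_i$. By (5), the set $S=S_1\cup\dots\cup S_L$ has at most $2L$ vertices.

Let $v\in W(X)\cap A_{L+1}$. Since $X$ is good, $v\notin X$. By (2), $v\in W(y_1)$ for some $y_1\in N(X)$. So $\widehat R_X$ contains a path $y_1,\dots,y_q=v$, with $q\le L$ and $v\in W(y_i)$ for all $i$.

If this path avoided $S$, induction would give $y_i\in Q_{i+1}$ for all $i$. Then $v\in Q_{L+1}$, contrary to $v\in A_{L+1}$. Hence the path meets $S$, and $v\in W(S)$.

It follows that $|W(X)\cap A_{L+1}|\le2L^2$. So two consecutive sets among the $2L^2+2$ nested sets $W(X)\cap A_j$, $L+1\le j\le\tau+1$, are equal. Since $B$ lies in every $A_j$, the claim follows.

Fix such a $j$ for each good cell $X$, and put $I_X=R_X\setminus A_j$. Then
$$X\subseteq I_X\subseteq W(X),\qquad R_X\setminus I_X\subseteq A_{j+1}.$$
By (5), each component of $G[I_X]$ is a flap of $G[R_X]$. If it has two neighbours there, they are the ends of a link in $\mathcal L$, and they lie outside $Z$.

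**Step 4: the new graph.** Start with $G-Z$. For each good cell $X$, add a new disjoint copy $I_X^*$ of $G[I_X]$. Join it to the original vertices of $R_X\setminus I_X$ exactly as $I_X$ is joined to them. Call the result $G^*$.

Let $\mathcal F^*$ consist of the components of all the graphs $I_X^*$. It is a flap family of $G^*$, and (4) gives the required bound on $|\bigcup\mathcal F^*|$.

To see that $G^*$ embeds in $\Sigma$, add to $G-Z$ an edge between the ends of each link in $\mathcal L$ whose ends both lie outside $Z$. The interiors of these links are disjoint and lie in $Z$, so this graph is a minor of $G$. By Step 3, the neighbourhood of each member of $\mathcal F^*$ is a clique in it. Now apply (P).

**Step 5: transferring copies.** Call a copy of $H$ with label $(x_1,\dots,x_k)$ *typical* if each $x_i$ lies in a good cell $X^i$, and
$$I_{X^i}\cap R_{X^{i'}}=\emptyset\quad\text{whenever }i\ne i'.$$

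Every vertex of $I_X$ has weight at most $\theta^\tau$. So for a fixed good cell $X$, the cells $X'$ with $I_X\cap R_{X'}\ne\emptyset$ contain $O(r^2\theta^\tau)=O(\varepsilon n)$ vertices in total. Together with Step 2, this shows that all but $O(\varepsilon n^k)$ copies are typical.

Given a typical copy, move each of its vertices in $I_{X^i}$ to the corresponding vertex of $I^*_{X^i}$, for every $i$. Leave its other vertices in place. Every vertex and edge of the copy lies in some $G[R_{X^i}]$. This graph avoids $Z$, and within it only the vertices of $I_{X^i}$ move. So the result is a copy of $H$ in $G^*$.

The cells $X^i$ are distinct and $x_i\in I_{X^i}$, so the new copy meets at least $k$ members of $\mathcal F^*$. Sending each new vertex back to its original recovers the old copy, so different typical copies have different images. Hence $C_k(G^*,\mathcal F^*)\ge C(H,G)-O(\varepsilon n^k)$.

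This proves Proposition 8, and with it Theorem 2. ∎
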